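\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{assm}[thm]{Assumption}
\newtheorem{denot}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Hd}{\mathbb{H}^d}
\newcommand{\HHH}{\mathbb{H}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NP}{\mathcal{N}}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\pu}{p_{\mathrm u}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\gr}{\mathrm{gr}}

\title{Fibrous clusters and the non-uniqueness phase\\
in hyperbolic space: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

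\begin{document}
\maketitle

\section{Introduction}

\subsection{Overview of the contents}

This paper concerns Bernoulli percolation on graphs in the hyperbolic space
$\Hd$, $d\ge2$, which are transitive under isometries.

In Section \ref{secends} we give a short proof, in full generality, of the
main theorem of Czajkowski's dissertation \cite[Chapter 3]{Cz}: below a
threshold $p_0$, each end of each cluster has a single point as its boundary.
The core of the proof is an inequality for finite graphs (Lemma \ref{key}),
which is proved by deleting one edge at a time. The only result of percolation
theory that we use there is the Harris inequality.

In Section \ref{secrefl} we also shorten the proofs of the two theorems of
\cite[Chapter 2]{Cz}, which give a non-uniqueness phase for reflection groups
in $\HHH$. The two sections are independent of each other.

\subsection{Earlier work}

Ends of clusters in the hyperbolic plane were studied in \cite{Lal} and
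\cite{CzPlane}. The theorem for arbitrary $d$ is due to Czajkowski \cite{Cz};
it appeared separately as \cite{CzEnds}. His proof carries Menshikov's proof
of subcritical exponential decay (\cite{Men}, \cite[Section 5.2]{Grim}) over
to the complement of a horoball. We know of no other proof of the theorem.

Menshikov's theorem itself now has much shorter proofs, notably those of
Duminil-Copin and Tassion \cite{DCT} and of Vanneuville \cite{Van}. Their
decay estimates concern $p<\pc$, while here the interesting case is $p>\pc$.
Nevertheless, the idea behind Lemma \ref{key} comes from \cite{Van}.
Remark \ref{diffs} says precisely what is borrowed.

Benjamini and Schramm \cite{BS96} conjectured that $\pc<\pu$ on non-amenable
quasi-transitive graphs. For bond percolation, this has been proved for Gromov
hyperbolic graphs \cite{Hut} and for Cayley graphs of acylindrically
hyperbolic groups \cite{CS}, and the preprint \cite{OAI} announces the general
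case. Section \ref{secrefl} uses none of these results, and it covers site
percolation too.

\subsection{Technical preliminaries}

In $p$-Bernoulli bond (site) percolation, the edges (vertices) of a graph are
\emph{open} independently with probability $p$. We write $\Pr_p$ and $\E_p$
for the probability and the expectation. The components of the open subgraph
are the \emph{clusters}, and $C(v)$ is the cluster of $v$. The thresholds
$\pc$ and $\pu$ are the infima of the $p$ for which a.s.\ there is at least
one, respectively exactly one, infinite cluster.

The \emph{Harris inequality} \cite[Theorem 2.4]{Grim} states that
$\E_p(fg)\ge\E_p(f)\,\E_p(g)$ for bounded functions $f,g$ of the configuration
which are both increasing or both decreasing.

\section{One-point boundaries of ends}\label{secends}

\subsection{The graph and the main theorem}

In this section percolation means bond percolation. The setting is that of
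\cite{Cz}.

\begin{assm}\label{assmG}
Let $G$ be a connected simple graph embedded in $\Hd$ with geodesic edges.
Each compact set meets finitely many vertices and edges, and some group of
isometries of $\Hd$ acts on $G$ by automorphisms, transitively on the
vertices. We fix a vertex $o$.
\end{assm}

\begin{df}
For $C\subseteq\Hd$, let $\partial C$ be the set of limit points of $C$ on the
sphere at infinity $\partial\Hd$. An \emph{end} $\eta$ of $C$ assigns to each
compact $K\subseteq\Hd$ a component $\eta(K)$ of $C\setminus K$, so that
$\eta(K')\subseteq\eta(K)$ whenever $K\subseteq K'$. Its \emph{boundary} is
$\partial\eta=\bigcap_K\partial(\eta(K))$. We apply these notions to a cluster
by viewing it as the union of its vertices and edges.
\end{df}

\begin{df}
Put
\[
\NP=\{p\in[0,1]:\ \Pr_p(\xi\in\partial C(o))=0
\text{ for every }\xi\in\partial\Hd\},\qquad p_0=\sup\NP.
\]
\end{df}

\begin{thm}[the main theorem of \cite{Cz}]\label{main}
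Under Assumption \ref{assmG}, if $0\le p<p_0$, then $\Pr_p$-a.s.\ the boundary
of each end of each cluster consists of exactly one point.
\end{thm}

Finite clusters have no ends, so we may assume that $G$ is infinite and $p>0$.

The plan is as follows. For $q\in\NP$, compactness shows that suitably scaled
cluster diameters are tight (Subsection \ref{secheights}). Lemma \ref{key}
turns this into an exponential moment at every smaller parameter
(Subsection \ref{secdecay}), and summing over the vertices gives the theorem
(Subsection \ref{secsum}). Lemma \ref{key} is proved in
Subsection \ref{seckey}.

\subsection{Definitions: heights in the disc model}\label{secheights}

We identify $\Hd$ with the open unit ball of $\R^d$ (the Poincar\'e disc
model), with $o=0$. From now on, distances and diameters are Euclidean.

\begin{df}
The \emph{height} of a vertex $v$ is $h(v)=1-|v|^2$. For any $t>0$, only
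finitely many vertices have height at least $t$.

Let $H$ be any graph whose vertices are points of $\R^d$, and let $X$ be a
non-empty set of its vertices. By $D_H(X)$ we denote the diameter of the set
of vertices joined to $X$ by open paths in $H$, the vertices of $X$ included.
We write $D_H(v)$ for $D_H(\{v\})$.
\end{df}

For each vertex $v$, choose an isometry $\Phi_v$ which is an automorphism of
$G$ and sends $0$ to $v$. Put $a_v=\Phi_v^{-1}(0)$, so that $|a_v|=|v|$. All
the geometry we need is in the classical formula
\begin{equation}\label{mob}
|\Phi_v(x)-v|=\frac{h(v)\,|x|}{[x,a_v]},\qquad\text{where}\quad
[x,a]=\sqrt{1-2\,x\cdot a+|x|^2|a|^2}.
\end{equation}
To check it, take a complex coordinate on a plane through $0$, $x$ and
$a=a_v$. Up to an orthogonal map applied afterwards, $\Phi_v$ acts there as
$x\mapsto(x-a)/(1-\bar ax)$, and this differs from its value at $0$ by
$(1-|a|^2)x/(1-\bar ax)$. Since $[x,a]=|1-\bar ax|$ in this coordinate, we
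also have
\begin{equation}\label{bracket}
\max(|x-a|,\,1-|x|)\le[x,a]\le2.
\end{equation}

\begin{lem}\label{geom}\mbox{}
\begin{itemize}
\item[(a)] There is $L<\infty$ such that, for every vertex $v$, the edges at
$v$ lie within distance $Lh(v)$ of $v$.
\item[(b)] $\sum_v h(v)^d<\infty$.
\item[(c)] If $q\in\NP$, then $\sup_v\Pr_q\bigl(D_G(v)>nh(v)\bigr)\to0$ as
$n\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The edges at $0$ form a compact set, so $1-|x|\ge1/L$ on them for some
$L$. Apply \eqref{mob} and \eqref{bracket}.

(b) Let $c\in(0,1)$ be the least norm of a vertex other than $0$. By
\eqref{mob} and \eqref{bracket}, $|w-v|\ge ch(v)/2$ for any distinct vertices
$v,w$. Hence the open balls with centres $v$ and radii $ch(v)/4$ are disjoint.
They lie in a bounded set, so the sum of their volumes is finite.

(c) If $D_G(v)>nh(v)$, then some vertex of $C(v)$ is farther than $nh(v)/2$
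from $v$. By \eqref{mob}, its preimage $x$ under $\Phi_v$ satisfies
$[x,a_v]<2/n$. Moreover, $\Phi_v^{-1}(C(v))$ has the law of $C(o)$. So if (c)
fails, there are $\varepsilon>0$ and points $b_n$ of the unit ball such that
each of the events
\[
A_n=\{[x,b_n]<2/n\text{ for some vertex }x\text{ of }C(o)\}
\]
has $\Pr_q$-probability at least $\varepsilon$. Pass to a subsequence along
which $b_n$ converges to a point $\xi$. With probability at least
$\varepsilon$, infinitely many events $A_n$ of this subsequence occur. By
\eqref{bracket}, the corresponding vertices of $C(o)$ then tend to $\xi$, and
their norms tend to $1$. Thus $\xi\in\partial\Hd$ and
$\Pr_q(\xi\in\partial C(o))\ge\varepsilon$, contrary to $q\in\NP$.
\end{proof}

\subsection{Exponential decay of the cluster diameter}\label{secdecay}

The following inequality requires neither symmetry nor hyperbolic geometry.

\begin{lem}[product inequality]\label{key}
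Let $H$ be a finite graph with vertices in $\R^d$, and let $0<p<q\le1$ and
$\lambda>0$. Suppose that
\begin{equation}\label{hyp}
\E_q\,e^{-\lambda(|x-y|+D_H(y))}\ge p/q
\end{equation}
for every ordered pair $(x,y)$ of neighbours in $H$. Then, for every non-empty
set $X$ of vertices,
\[
\E_p\bigl(e^{\lambda D_H(X)}\bigr)\cdot
\E_q\bigl(e^{-\lambda D_H(X)}\bigr)\le1.
\]
\end{lem}

\begin{denot}
Let $G_v$ be the subgraph of $G$ induced by the vertices of height at most
$h(v)$, and let $R_v=D_{G_v}(v)$.
\end{denot}

\begin{thm}\label{decay}
If $0<p<p_0$, then there is $\psi>0$ such that
$\E_p\,e^{\psi R_v/h(v)}\le1/p$ for every vertex $v$.
\end{thm}

\begin{proof}
Take $q\in\NP$ with $q>p$. By Lemma \ref{geom}(c), the variables $D_G(y)/h(y)$
form a tight family under $\Pr_q$. So for small enough $\psi>0$,
\begin{equation}\label{psi}
\E_q\,e^{-\psi(L+D_G(y)/h(y))}\ge p/q\qquad\text{for all vertices }y.
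\end{equation}
Fix $v$, put $\lambda=\psi/h(v)$, and let $H$ be a finite subgraph of $G_v$
containing $v$. For each vertex $y$ of $H$ we have $\lambda\le\psi/h(y)$ and
$D_H(y)\le D_G(y)$, and each neighbour $x$ of $y$ satisfies $|x-y|\le Lh(y)$.
Therefore \eqref{psi} implies \eqref{hyp}, and it also gives
$\E_q\,e^{-\lambda D_H(v)}\ge p/q$. By Lemma \ref{key} with $X=\{v\}$,
\[
\E_p\,e^{\lambda D_H(v)}\le q/p\le1/p.
\]
As $H$ increases to $G_v$, the variable $D_H(v)$ increases to $R_v$, and
monotone convergence applies.
\end{proof}

\subsection{Summation---proof of the main theorem}\label{secsum}

\begin{thm*}[recalled Theorem \ref{main}]
Under Assumption \ref{assmG}, if $0\le p<p_0$, then $\Pr_p$-a.s.\ the boundary
of each end of each cluster consists of exactly one point.
\end{thm*}

\begin{proof}
Since $s^d\le d!\,e^s$ for $s\ge0$, Theorem \ref{decay} and
Lemma \ref{geom}(b) give
\[
\E_p\sum_v R_v^d\le\frac{d!}{p\,\psi^d}\sum_v h(v)^d<\infty.
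\]
So $\sum_vR_v^d<\infty$ a.s. Fix such a configuration, an end $\eta$ of one of
its clusters, and $\delta>0$. Only finitely many vertices have $R_v>\delta$,
so there is $t\in(0,\delta)$ such that $R_v\le\delta$ whenever $h(v)<t$.

Let $K$ be the compact set formed by the vertices of height at least $t$ and
the edges at them. The connected set $\eta(K)$ lies in the open subgraph
induced by the vertices of height less than $t$. As the embedding is locally
finite, it lies in a single component $C'$ of that subgraph. Let $v$ be a
highest vertex of $C'$. Then $C'\subseteq G_v$, so the vertex set of $C'$ has
diameter at most $R_v\le\delta$. By Lemma \ref{geom}(a), $C'$ together with
its edges has diameter at most $(1+2L)\delta$, and hence so has
$\partial\eta$. Since $\delta$ was arbitrary, $\partial\eta$ has at most one
point.

Finally, no set $\eta(K)$ is relatively compact in $\Hd$: otherwise
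$\eta\bigl(K\cup\overline{\eta(K)}\bigr)$ would be both contained in $\eta(K)$
and disjoint from it. So the compact sets $\partial(\eta(K))$ are non-empty.
They decrease as $K$ grows, so their intersection $\partial\eta$ is non-empty.
\end{proof}

\subsection{Proof of the product inequality}\label{seckey}

\begin{proof}[Proof of Lemma \ref{key}]
We use induction on the number of edges, for all $X$ at once. If no edge has
exactly one endpoint in $X$, then $D_H(X)$ is constant and the product
equals $1$.

Otherwise, take an edge $xy$ with $x\in X$ and $y\notin X$, and let $H'$ be
$H$ without this edge. Since $D_{H'}\le D_H$, the graph $H'$ also satisfies
\eqref{hyp}. The variable $D_H(X)$ equals $D_0=D_{H'}(X)$ if $xy$ is closed,
and $D_1=D_{H'}(X\cup\{y\})$ if $xy$ is open. Define $a,u>0$ by
\[
\E_q\,e^{-\lambda D_0}=a,\qquad \E_q\,e^{-\lambda D_1}=ua.
\]
By the triangle inequality,
\[
D_0\le D_1\le D_0+|x-y|+D_{H'}(y).
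\]
Both $D_0$ and $D_{H'}(y)$ are increasing functions of the configuration, so
the Harris inequality and \eqref{hyp} give $p/q\le u\le1$. By the induction
hypothesis, $\E_p\,e^{\lambda D_0}\le1/a$ and
$\E_p\,e^{\lambda D_1}\le1/(ua)$. Conditioning on the state of $xy$ and then
using $p/u\le q$, we get
\begin{align*}
\E_p\bigl(e^{\lambda D_H(X)}\bigr)\cdot\E_q\bigl(e^{-\lambda D_H(X)}\bigr)
&\le\Bigl(\frac{1-p}{a}+\frac{p}{ua}\Bigr)\bigl((1-q)a+qua\bigr)\\
&=\Bigl(1+\frac pu(1-u)\Bigr)\bigl(1-q(1-u)\bigr)\\
&\le1-q^2(1-u)^2\le1.\qedhere
\end{align*}
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}\label{diffs}
We compare this proof with its two sources.
\begin{enumerate}
\item From \cite{Cz} come the passage from tightness to exponential decay
below a given height, and the use of a highest vertex. The decay is obtained
there from Russo's formula, the BK inequality, a decomposition along pivotal
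edges, a renewal comparison with Wald's equation, and an iteration over
infinitely many parameters. Lemma \ref{key} replaces all of these. In the disc
model, one sum over the vertices also replaces the family of rotated and
rescaled graphs and the coverings by boxes.
\item Vanneuville \cite{Van} conditions a cluster to avoid a ghost field,
which amounts to weighting it by $e^{-\lambda\cdot\text{volume}}$. Using an
exploration and the Harris inequality, he shows that the resulting measure
dominates percolation with a slightly smaller parameter. Our bound $u\ge p/q$
is the counterpart of his Harris step. What we add is that this step needs
only subadditivity, so it works for the diameter of clusters whose volume may
be arbitrarily large, and that the product of the two expectations can be
bounded by a direct induction, with no ghost field or stochastic domination.
\end{enumerate}
\end{rem}

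\section{Non-uniqueness for reflection groups in $\HHH$}\label{secrefl}

\subsection{The polyhedron, the graph and the theorems}

\begin{assm}
Let $\Pi\subseteq\HHH$ be a \emph{Coxeter polyhedron}, that is, a finite
intersection of closed half-spaces which has non-empty interior and dihedral
angles of the form $\pi/m$, $m=2,3,\ldots$ Let $S$ be the set of reflections
in its $k$ faces; we identify each face with its reflection. Let $W$ be the
Coxeter group generated by $S$, and $\Gamma$ the Cayley graph of $(W,S)$.
\end{assm}

Both theorems below are from \cite[Chapter 2]{Cz}. They hold for bond and for
site percolation, and the proofs treat the two models together.

\begin{thm}\label{gen}
If $k\ge13$, then $\pc(\Gamma)<\pu(\Gamma)$.
\end{thm}

\begin{thm}\label{ra}
If $\Pi$ is compact and right-angled, then $\pc(\Gamma)<\pu(\Gamma)$.
\end{thm}

\begin{denot}
Let $l$ be the word length on $W$, and let the growth rate $\gr(\Gamma)$ be
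the reciprocal of the radius of convergence of $\sum_wz^{l(w)}$. Put
\[
\Des(w)=\{s\in S:l(ws)<l(w)\},\qquad r(w)=\#\Des(w),\qquad
M=\max_{w\in W}\sum_{s\notin\Des(w)}r(ws).
\]
Two faces are \emph{neighbours} if they share an edge.
\end{denot}

We use the following standard facts.
\begin{itemize}
\item[(F1)] Always $l(ws)=l(w)\pm1$. If $s\ne t$ and $st$ has finite order
$m$, then each coset $w\langle s,t\rangle$ is a $2m$-cycle in $\Gamma$, and
$l$ increases along both arcs from its shortest element to the opposite one
\cite[Section 2.4]{BB}.
\item[(F2)] The set $\Des(w)$ generates a finite group
\cite[Lemma 4.7.2]{Dav}.
\item[(F3)] Each vertex of $\Pi$ lies on exactly three faces. If
$T\subseteq S$ generates a finite group, then $\#T\le3$, and the faces in $T$
share an edge if $\#T=2$ and a vertex if $\#T=3$ (\cite{Andr},
\cite[Section 3]{Vin}).
\item[(F4)] For bond and site percolation on an infinite Cayley graph,
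$\pc\le1/\gr$ \cite[Section 3]{Lyo}.
\end{itemize}

We note one consequence:
\begin{equation}\label{des}
\Des(ws)\subseteq\Des(w)\cup\{s\}\qquad\text{for }s\notin\Des(w).
\end{equation}
Indeed, let $t\in\Des(ws)\setminus\{s\}$. By (F1) and (F2), $ws$ is the
longest element of the cycle $w\langle s,t\rangle$. The other neighbour $wt$
of $w$ on this cycle is then shorter than $w$.

Both theorems follow from two estimates, valid for $k\ge3$. They are proved in
Subsection \ref{secest}.

\begin{lem}\label{lempc}
If $b>1$ and $(b+1)(k-1-b)>3k-6$, then $W$ is infinite and $\pc(\Gamma)<1/b$.
\end{lem}

\begin{lem}\label{lempu}
If $W$ is infinite, $b>\sqrt{k-1}$ and $b+(k-1)/b>2\sqrt M$, then
$\pu(\Gamma)\ge1/b$.
\end{lem}

\subsection{A general polyhedron}

\begin{proof}[Proof of Theorem \ref{gen}]
We first show that $M\le2(k-1)$. Fix $w$ and put $r=r(w)\le3$. Let $j$ be the
number of $s\notin\Des(w)$ with $r(ws)=3$. By \eqref{des}, (F2) and (F3), each
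such $s$ is the third face at an endpoint of an edge shared by two faces from
$\Des(w)$. So $j=0$ if $r=1$, and $j\le2$ if $r=2$. If $r=3$, there are three
such edges, and their common endpoint lies only on faces from $\Des(w)$, so
$j\le3$. In each of these cases
\[
\sum_{s\notin\Des(w)}r(ws)\le2(k-r)+j\le2(k-1).
\]
For $r=0$ the sum equals $k$.

Now take $b=\sqrt{6(k-1)}$. Then $b+(k-1)/b=\sqrt{49(k-1)/6}>\sqrt{8(k-1)}$,
so Lemma \ref{lempu} applies. Substituting $k-1=b^2/6$ turns the condition of
Lemma \ref{lempc} into $(b-8)(b^2-6)>30$. This holds, because $b^2\ge72$ and
so $b>8.48$. Hence $\pc<1/b\le\pu$.
\end{proof}

\subsection{A compact right-angled polyhedron}

\begin{proof}[Proof of Theorem \ref{ra}]
Each face is a compact right-angled hyperbolic polygon, so it has at least
five sides. By Euler's formula, $\Pi$ has $3k-6$ edges. Thus $5k\le6k-12$,
that is, $k\ge12$. By Theorem \ref{gen} we may assume that $k=12$, and then
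each face has exactly five neighbours.

Fix $w$ and put $r=r(w)$. By \eqref{des}, (F2) and (F3), for $s\notin\Des(w)$
the number $r(ws)-1$ is at most the number of neighbours of $s$ in $\Des(w)$.
The faces in $\Des(w)$ are pairwise neighbours, so each of them has $6-r$
neighbours outside $\Des(w)$. Therefore
\[
M\le\max_{r\in\{0,1,2,3\}}\bigl(12-r+r(6-r)\bigr)=18.
\]
Both lemmas apply with $b=7$, since $8\cdot4>30$ and $60/7>2\sqrt{18}$.
\end{proof}

\subsection{Estimates for the two thresholds}\label{secest}

\begin{proof}[Proof of Lemma \ref{lempc}]
Suppose that $0<z<1$ and $\sum_wz^{l(w)}<\infty$. Choose $w\in W$ at random
with probability proportional to $z^{l(w)}$, and put $x=z/(1+z)$. Conditioning
on the coset $\{w,ws\}$ gives $\Pr(s\in\Des(w))=x$.

Distinct faces $s,t$ can both belong to $\Des(w)$ only if they are neighbours.
In that case $st$ has finite order $m\ge2$, and conditioning on the coset
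$w\langle s,t\rangle$ gives, by (F1),
\[
\Pr(s,t\in\Des(w))=\frac{z^m}{(1+z)(1+z+\cdots+z^{m-1})}\le x^2.
\]
In the Klein model the faces lie on the boundary of a convex body, so the
graph of neighbouring faces is planar and has at most $3k-6$ edges. Taking
expectations in $r(w)-\binom{r(w)}2\le1$, we obtain
\[
kx-(3k-6)x^2\le1.
\]
By the assumption on $b$, this inequality fails at $z=1/b$, and so also at
some $z<1/b$. The series diverges at that $z$. Hence $\gr(\Gamma)>b$, and (F4)
finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lempu}]
The adjacency operator of $\Gamma$ on $\ell^2(W)$ is $A=U+U^*$, where
$(Uf)(v)=\sum_{s\in\Des(v)}f(vs)$. By the Cauchy--Schwarz inequality,
\[
\|Uf\|^2\le\sum_vr(v)\sum_{s\in\Des(v)}|f(vs)|^2
=\sum_w|f(w)|^2\sum_{s\notin\Des(w)}r(ws)\le M\|f\|^2.
\]
So $\|A\|\le2\sqrt M<b+(k-1)/b$.

Let $A_n(v,w)$ be the number of non-backtracking paths of length $n$ from $v$
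to $w$. Then $A_0=I$, $A_1=A$, $AA_1=A_2+kI$, and $AA_n=A_{n+1}+(k-1)A_{n-1}$
for $n\ge2$. Equivalently, for small complex $z$,
\begin{equation}\label{nb}
\sum_{n\ge0}z^nA_n=(1-z^2)\bigl(I-zA+(k-1)z^2I\bigr)^{-1}.
\end{equation}
For real $\alpha$ with $|\alpha|\le\|A\|$, the polynomial
$1-\alpha z+(k-1)z^2$ has no zero in the disc $|z|\le1/b$. Indeed, a non-real
zero has modulus $1/\sqrt{k-1}>1/b$, and a real zero in the disc would give
$|\alpha|=1/|z|+(k-1)|z|\ge b+(k-1)/b$. As $A$ is self-adjoint, the right-hand
side of \eqref{nb} is holomorphic in a neighbourhood of the disc. So the
series converges in operator norm at $z=1/b$.

Let $p\le1/b$, and let $o$ be the identity of $W$. A union bound over simple
paths gives
\[
\Pr_p(w\in C(o))\le\sum_{n\ge0}b^{-n}A_n(o,w),
\]
and the right-hand side is square-summable in $w$. If there were a.s.\ a
unique infinite cluster, the Harris inequality would bound the left-hand side
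from below by $\Pr_p(C(o)\text{ is infinite})^2>0$ for all $w$. This is
impossible, since $W$ is infinite.
\end{proof}

\begin{rem}
The strategy of comparing growth with the number of non-backtracking paths is
that of \cite{Cz}, and so is the bound on $j$ in the proof of
Theorem \ref{gen}. The spectral bound on $\pu$ goes back to \cite{BS96} (see
\cite[Section 2]{Hut} for the operator formulation), and \eqref{nb} is the
classical identity behind the cogrowth formula. The main saving is in
Lemma \ref{lempc}. Two terms of inclusion--exclusion give a slightly weaker
bound on the growth than that of \cite{Cz}, but they need neither Steinberg's
formula nor a case analysis of the finite Coxeter groups of rank three.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Andr} E.~M. Andreev, Intersection of plane boundaries of a polytope
with acute angles, \emph{Math. Notes} 8 (1970), 761--764.

\bibitem{BS96} I.~Benjamini, O.~Schramm, Percolation beyond $\mathbb Z^d$,
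many questions and a few answers, \emph{Electron. Commun. Probab.} 1 (1996),
71--82.

\bibitem{BB} A.~Bj\"orner, F.~Brenti, \emph{Combinatorics of Coxeter Groups},
Springer, 2005.

\bibitem{CS} I.~Choi, D.~Seo, Percolation in acylindrically hyperbolic groups,
arXiv:2508.08932.

\bibitem{CzPlane} J.~Czajkowski, Clusters in middle-phase percolation on
hyperbolic plane, arXiv:1104.0027.

\bibitem{Cz} J.~Czajkowski, \emph{Percolation in the hyperbolic space:
non-uniqueness phase and fibrous clusters}, PhD dissertation, University of
Wroc{\l}aw, 2013, arXiv:1504.03307. (For Chapter 2, see also arXiv:1303.5624.)

\bibitem{CzEnds} J.~Czajkowski, One-point boundaries of ends of clusters in
percolation in $\mathbb H^d$, arXiv:1804.05948. Journal version: Thin-ended
clusters in percolation in $\mathbb H^d$, \emph{Adv. in Appl. Probab.} 55
(2023).

\bibitem{Dav} M.~W. Davis, \emph{The Geometry and Topology of Coxeter Groups},
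Princeton University Press, 2008.

\bibitem{DCT} H.~Duminil-Copin, V.~Tassion, A new proof of the sharpness of
the phase transition for Bernoulli percolation and the Ising model,
\emph{Comm. Math. Phys.} 343 (2016), 725--745.

\bibitem{Grim} G.~Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem{Hut} T.~Hutchcroft, Percolation on hyperbolic graphs,
\emph{Geom. Funct. Anal.} 29 (2019), 766--810.

\bibitem{Lal} S.~P. Lalley, Percolation on Fuchsian groups,
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 34 (1998), 151--177.

\bibitem{Lyo} R.~Lyons, Random walks and the growth of groups,
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 320 (1995), 1361--1366.

\bibitem{Men} M.~V. Menshikov, Coincidence of critical points in percolation
problems, \emph{Dokl. Akad. Nauk SSSR} 288 (1986), 1308--1311.

\bibitem{OAI} OpenAI, Nonuniqueness of percolation on nonamenable
quasi-transitive graphs, preprint, September 2026,
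\texttt{github.com/openai/math}.

\bibitem{Van} H.~Vanneuville, Exponential decay of the volume for Bernoulli
percolation: a proof via stochastic comparison, arXiv:2304.12110.

\bibitem{Vin} E.~B. Vinberg, Hyperbolic reflection groups,
\emph{Russian Math. Surveys} 40 (1985), no.~1, 31--75.

\end{thebibliography}

\end{document}
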